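\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\Crit}{\operatorname{Crit}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Fibrations and type-changing generalized Calabi--Yau structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generalized Calabi--Yau structure is a generalized complex structure defined by one closed pure spinor. We show that on compact manifolds its type can jump in every even dimension from six on, and that six-dimensional examples realize $G\times\Z^2$ as fundamental group for every finitely presented group $G$. The examples come from a Gompf--Thurston theorem for odd parity: a six-dimensional achiral Lefschetz fibration carries a generalized complex structure with isolated complex points if and only if, for structures adapted to the fibration, the second cohomology of its fibers has a suitably branched harmonic section. We prove that such sections exist after connected sum with copies of $S^3\times S^3$ when the vanishing cycles are connected and span a class of positive square, and that they never exist when this span is negative definite.
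\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The feature of generalized complex geometry \cite{Gualtieri11,Hitchin03} with no classical counterpart is type change. The structures from which the subject started are Hitchin's generalized Calabi--Yau structures, whose canonical bundle is trivialized by a closed form. This paper is about compact manifolds on which both occur at once.

The best understood form of type change is that of stable structures \cite{CavalcantiGualtieri18}, where the degree-zero part of the spinor vanishes transversally. Cavalcanti and Klaasse \cite{CavalcantiKlaasse} construct these from boundary Lefschetz fibrations, and Cavalcanti and Wensink \cite{CavalcantiWensink} have recently found almost-complex four-manifolds that carry none. A stable structure which changes type is never Calabi--Yau, since the degree-zero part of a closed form is constant. Calabi--Yau structures enter that theory only on the type change locus, where they have constant type one and fiber over the torus \cite{BCG}. Hitchin pointed out that the type of an odd generalized Calabi--Yau structure in dimension six may vary \cite[Section 6.5]{Hitchin03}, but we know of no compact example in the literature. Our first result is that there are many.

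\begin{thm}\label{thm:groups}
Let $G$ be a finitely presented group and $d\geq2$. There is a compact six-manifold with fundamental group $G\times\Z^2$ carrying an untwisted generalized Calabi--Yau structure which has type three at exactly $4d$ points and type one elsewhere. Compact connected generalized Calabi--Yau manifolds of nonconstant type exist in every even dimension at least six, and in no lower dimension.
\end{thm}

As in \cite{CavalcantiKlaasse}, the structures are built from fibrations. Lefschetz fibrations are tied to symplectic structures \cite{Donaldson99,GompfStipsicz}, and achiral ones in dimension four to log-symplectic structures \cite{Cavalcanti17}. We show that achiral Lefschetz fibrations in dimension six are tied to generalized complex structures of odd parity. One extra datum is needed: a harmonic section of the local system $\mc H$ formed by the second cohomology of the fibers, branching like a square root at each critical value. We call such a section nondegenerate. The following combines Theorem \ref{thm:construction} and Proposition \ref{prop:necessity}.

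\begin{thm}\label{thm:criterion}
Let $f\colon X^6\to\Sigma$ be an achiral symplectic Lefschetz fibration over a Riemann surface. Then $X$ has a generalized complex structure adapted to $f$ if and only if $\mc H$ has a nondegenerate harmonic section. Such a structure has type three at the critical points and type one elsewhere, and it is generalized Calabi--Yau if $\Sigma$ is a torus.
\end{thm}

The chirality of the critical points plays no role here. Conversely, a compact generalized Calabi--Yau six-manifold with discrete periods and nondegenerate complex points fibers over a torus with Lefschetz singularities (Proposition \ref{prop:structure}).

On a closed surface one expects harmonic sections to be parallel. What allows others is that the intersection form is indefinite, and our main existence theorem shows that this is nearly the only condition.

\begin{thm}\label{thm:stable}
Let $f\colon X^6\to\Sigma$ be an achiral symplectic Lefschetz fibration with $N\geq1$ critical points, and let $V$ be the span of its vanishing cycles in the real homology of a fiber.
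\begin{itemize}
\item[i)] Assume that the vanishing cycles do not split into two mutually orthogonal sets, and that $V$ contains a class of positive square. Then for all large $k$ the manifold $X\#k(S^3\times S^3)$ has a twisted generalized complex structure of type three at exactly $N+2k$ points and type one elsewhere. It is generalized Calabi--Yau if $\Sigma$ is a torus.
\item[ii)] If $V$ is negative definite, then no generalized complex structure is adapted to $f$, or to any fibration obtained from it by the stabilizations used in i).
\end{itemize}
\end{thm}

Several ingredients have antecedents. For symplectic fibrations without critical points, the harmonicity condition is due to Bailey \cite{Bailey14}. Sections of a flat bundle that branch along reflections appear, for a different equation, in Donaldson's work on coassociative fibrations \cite{Donaldson17}. Adding the imaginary part of a $(2,0)$-form to a K\"ahler form is a familiar device from generalized K\"ahler geometry.

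We do not decide which almost-complex manifolds are generalized complex. Nor do we classify generalized Calabi--Yau manifolds with nondiscrete periods, or bound the number $k$ above.

\subsection*{Organization of the paper}
Section \ref{sec:gcy} contains the local model and the first constraints on type-changing generalized Calabi--Yau structures. Section \ref{sec:fibrations} introduces the fibrations and their harmonic sections, and shows that these sections are necessary. In Section \ref{sec:construction} we turn a harmonic section into a generalized complex structure. In Section \ref{sec:harmonic} we construct harmonic sections, first explicitly and then by gluing. Section \ref{sec:applications} proves Theorems \ref{thm:groups} and \ref{thm:stable}.

\section{Generalized Calabi--Yau structures}\label{sec:gcy}

In this section we fix conventions and describe how the type of a generalized Calabi--Yau structure can change. Let $X$ be a $2n$-manifold with a closed real three-form $H$, and put $d_H=d+H\wedge$.

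A generalized complex structure on $(X,H)$ is a line bundle $K\subset\wedge^\bullet T^*_\C X$ satisfying two conditions \cite{Gualtieri11}. First, at each point it is spanned by a form $e^{B+i\sigma}\wedge\Omega$, where $B$ and $\sigma$ are real two-forms and $\Omega$ is a decomposable $k$-form with
\begin{equation}\label{eq:nondeg}
\Omega\wedge\overline\Omega\wedge\sigma^{n-k}\neq0.
\end{equation}
The integer $k$ is the \emph{type}, and its parity is locally constant. Second, each local generator $\rho$ satisfies $d_H\rho=v\cdot\rho$ for a section $v$ of $(TX\oplus T^*X)\otimes\C$. This holds in particular if $K$ has $d_H$-closed local generators.

\begin{defn}
A \emph{generalized Calabi--Yau structure} is a generalized complex structure with a $d_H$-closed global generator $\rho$. It is \emph{untwisted} if $H=0$. We write $\rho_j$ for the degree-$j$ part of $\rho$.
\end{defn}

\subsection{The local model}

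\begin{lem}\label{lem:model}
On a complex threefold, let $\alpha$ be a closed holomorphic one-form and $\psi$ a holomorphic three-form, without common zeros. Let $\omega$ be a two-form such that $\omega$ or $-\omega$ is K\"ahler. Then $\rho=(\alpha+\psi)\wedge e^{i\omega}$ is an untwisted generalized Calabi--Yau structure. It has type three at the zeros of $\alpha$ and type one elsewhere.
\end{lem}

\begin{proof}
The form $\rho$ is closed. At a zero of $\alpha$ it equals $\psi$, because $\psi\wedge\omega=0$ for reasons of bidegree. Elsewhere write $\psi=\alpha\wedge\Theta$ with $\Theta$ of type $(2,0)$. Then $\alpha\wedge\Theta^2=0$, so $\rho=\alpha\wedge e^{\Theta+i\omega}$. On the complex plane $\ker\alpha$ we have
\[
(\omega+\Im\Theta)^2=\omega^2+\tfrac12\Theta\wedge\overline\Theta>0,
\]
which is \eqref{eq:nondeg}.
\end{proof}

The sign of $\omega$ is irrelevant in this lemma, which is why achiral fibrations will be allowed. The lemma already gives compact examples.

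\begin{exa}
Let $E$ be an elliptic curve and $X\subset\C P^3\times E$ a generic hypersurface of bidegree $(4,3)$. The pullback $\alpha$ of a nonzero holomorphic one-form on $E$ vanishes at the nodes of the singular fibers of $X\to E$. These form a nonempty finite set. The canonical bundle of $X$ has no base points, so some holomorphic three-form is nonzero at all of them.
\end{exa}

\subsection{First constraints}
Bailey's theorem \cite{Bailey13} states that near a point of type $n$, a generalized complex structure is equivalent to the one given by a holomorphic Poisson structure. We need the following consequence.

\begin{lem}\label{lem:bailey}
Let $n=3$ and let $\rho$ be a $d_H$-closed generator near a point of type three. In suitable complex coordinates $\rho=e^B\wedge(dg+\psi)$, where $B$ is real, $g$ is a holomorphic function and $\psi$ is a holomorphic volume form.
\end{lem}

\begin{proof}
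By Bailey's theorem $\rho=h\,e^B\wedge(\psi_0+\iota_\pi\psi_0)$. Here $\psi_0$ is a holomorphic volume form, $\pi$ is a holomorphic bivector, $dB=-H$, and $h$ is smooth and nowhere zero. Thus $h(\psi_0+\iota_\pi\psi_0)$ is closed. In degree four this says that $h$ is holomorphic. In degree two it says that $h\,\iota_\pi\psi_0$ is closed, hence locally equal to some $dg$.
\end{proof}

We call the point \emph{nondegenerate} if it is a nondegenerate critical point of $g$.

\begin{prop}\label{prop:structure}
Let $(X,H,\rho)$ be a compact connected generalized Calabi--Yau manifold of nonconstant type with $\dim X\leq6$. Then $\dim X=6$, the parity is odd, and the classes of $\Re\rho_1$ and $\Im\rho_1$ are linearly independent in $H^1(X;\R)$.

Suppose moreover that the periods of $\rho_1$ form a discrete group $\Gamma\subset\C$, and that all points of type three are nondegenerate. Then $\rho_1=f^*dz$ for a map $f\colon X\to\C/\Gamma$. Its critical points are the points of type three, and near each it equals $z_1^2+z_2^2+z_3^2$ in complex charts.
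\end{prop}

\begin{proof}
The forms $\rho_0$ and $\rho_1$ are closed. In even parity $\rho_0$ is therefore constant, so the type is zero everywhere or two everywhere. In odd parity the type is one everywhere unless $n=3$.

Suppose that $\Re(c\rho_1)=du$ with $c\in\C^*$. At points of type one $\rho_1\wedge\overline\rho_1\neq0$, so every maximum of $u$ has type three. By Lemma \ref{lem:bailey}, $u$ is pluriharmonic near a maximum, hence locally constant there. So $u$ is constant and $\rho_1=0$, a contradiction.

It follows that a discrete period group is a lattice. The map $f$ is obtained by integrating $\rho_1$, and the charts come from the holomorphic Morse lemma applied to $g$.
\end{proof}

\section{Lefschetz fibrations and harmonic sections}\label{sec:fibrations}

In this section we introduce the fibrations and sections that appear in Theorem \ref{thm:criterion}, together with a surgery on them.

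\begin{defn}
A \emph{Lefschetz fibration} is a map $f\colon X^6\to\Sigma^2$ of closed connected oriented manifolds which is injective on its critical set $\Crit$, and which equals $z_1^2+z_2^2+z_3^2$ in orientation-preserving complex charts near each critical point.

It is an \emph{achiral symplectic Lefschetz fibration} if it comes with a closed two-form $\omega$ on $X$ such that $\omega^2>0$ on the smooth part of every fiber, and $\omega$ or $-\omega$ is K\"ahler in each of these charts.
\end{defn}

Achiral critical points are usually described by orientation-reversing charts in which $\omega$ is K\"ahler. In dimension six, conjugating all coordinates turns this into the description above.

When $\Sigma$ is a Riemann surface, we require the charts on $\Sigma$ to be holomorphic. For any given complex structure this can be arranged by composing $f$ with a diffeomorphism supported near the critical values.

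Write $X_z=f^{-1}(z)$ and let $\Sigma^\circ$ be the set of regular values. The spaces $H^2(X_z;\R)$ form a local system $\mc H$ over $\Sigma^\circ$, with parallel intersection form $Q$. We identify homology and cohomology of regular fibers by Poincar\'e duality.

Each critical point gives a Lagrangian sphere in the nearby fibers. A \emph{vanishing cycle} is any sphere obtained from one of these by symplectic parallel transport along a path in $\Sigma^\circ$. It is null-homotopic in $X$, and its class $\lambda$ satisfies $Q(\lambda,\lambda)=-2$. For either chirality, the monodromy around a critical value is the reflection
\[
r_\lambda(v)=v+Q(v,\lambda)\lambda .
\]

\subsection{Harmonic sections}
Let $z$ be a holomorphic coordinate centered at a critical value, and put $z=s^2$. Over the punctured $s$-disk $\mc H$ becomes trivial. A section $\eta$ becomes a vector-valued function with $\eta(-s)=r_\lambda\eta(s)$.

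\begin{defn}
A section of $\mc H$ or $\mc H\otimes\C$ is \emph{smooth}, \emph{harmonic} or \emph{holomorphic} if it is so in flat frames over $\Sigma^\circ$, and if near each critical value it extends over $s=0$ as a function of $s$ of the same kind. It is \emph{nondegenerate} if its derivative at $s=0$ is nonzero for every critical value.
\end{defn}

By equivariance, this derivative takes values in the line spanned by $\lambda$.

\begin{defn}
A generalized complex structure on $(X,H)$ is \emph{adapted} to $f$ if, for every local holomorphic coordinate $z$ on $\Sigma$, it has a $d_H$-closed generator over the domain of $z$ whose degree-one part is $f^*dz$.
\end{defn}

An adapted structure has type three on $\Crit$ and type one elsewhere. From now on we write $dz$ for $f^*dz$.

Two standard facts will be used repeatedly. First, let $\Theta$ be a two-form which is closed on the fibers and represents a section $\theta$. Then
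\begin{equation}\label{eq:GM}
d\Theta=dz\wedge\gamma'+d\bar z\wedge\gamma ,
\end{equation}
where $\gamma'$ and $\gamma$ are closed on the fibers and represent $\partial_z\theta$ and $\partial_{\bar z}\theta$.

Second, let $\mathbb B$ be a small ball around a critical point. Over a sufficiently small disk $U$, the complement of the interior of $\mathbb B$ is a product $U\times P^\circ$. For $z\neq0$, the piece $X_z\cap\mathbb B$ is a disk bundle over the vanishing cycle, with boundary $\R P^3$. The exact sequence of the pair $(X_z,X_z\cap\mathbb B)$ gives
\begin{equation}\label{eq:perp}
H^2(P^\circ,\partial P^\circ;\R)\cong\lambda^\perp\subset H^2(X_z;\R).
\end{equation}

We also record a period. Let $\psi=a\,dz_1\wedge dz_2\wedge dz_3$ with $a$ holomorphic, and write $\psi=df\wedge\Theta$ away from the origin. The vanishing cycle over $z=s^2$ is $s\cdot S^2$, where $S^2\subset\R^3$ is the unit sphere. On the regular fibers, $\Theta$ restricts like the contraction of $\psi/2f$ with the Euler field. Hence
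\begin{equation}\label{eq:period}
\int_{s\cdot S^2}\Theta=\frac s2\int_{S^2}a(sx)\,d\mathrm{area}(x)=2\pi a(0)\,s+O(s^3).
\end{equation}
If $a$ is a function of $f$, the period is exactly $2\pi s\,a(s^2)$.

\begin{prop}\label{prop:necessity}
If a generalized complex structure is adapted to a Lefschetz fibration $f$, then the classes of its leafwise symplectic forms give a nondegenerate harmonic section of $\mc H$. If $f$ has a critical point, the span $V$ of the vanishing classes is then not negative definite.
\end{prop}

\begin{proof}
Away from $\Crit$ the generator is $dz\wedge e^{B+i\sigma}$, and closedness says that $H+dB+i\,d\sigma=dz\wedge\gamma$ for some two-form $\gamma$. Taking imaginary parts gives
\[
2i\,d\sigma=dz\wedge\gamma-d\bar z\wedge\bar\gamma .
\]
So $\sigma$ is closed on the fibers, and its class $\eta$ satisfies $2i\,\partial_z\eta=[\gamma]$. As $dz\wedge\gamma$ is closed, $[\gamma]$ is holomorphic. Thus $\eta$ is harmonic on $\Sigma^\circ$.

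Near a critical point apply Lemma \ref{lem:bailey}. Here $g$ is $f$ up to a constant, so it has a nondegenerate critical point, and we may take it to be $z_1^2+z_2^2+z_3^2$. On the fibers $\sigma=\Im\Theta$, where $\psi=df\wedge\Theta$. By \eqref{eq:period}, $Q(\eta,\lambda)$ extends over $s=0$ with nonzero derivative. The classes in $\lambda^\perp$ are carried by $P^\circ$, so the pairings of $\eta$ with them are bounded. Therefore $\eta$ extends harmonically over $s=0$ and is nondegenerate.

If $V$ is negative definite, then $\mc H$ is the orthogonal sum of the local system spanned by $V$ and its complement. Let $\eta_V$ be the first component of $\eta$. The function $-Q(\eta_V,\eta_V)$ is subharmonic on the closed surface $\Sigma$, hence constant. Its Laplacian is $2|d\eta_V|^2$, so $\eta_V$ is parallel. This contradicts nondegeneracy.
\end{proof}

\subsection{Adding a pair of critical points}

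\begin{prop}\label{prop:surgery}
Let $f\colon X\to\Sigma$ be an achiral symplectic Lefschetz fibration, $I\subset\Sigma^\circ$ an embedded arc, and $L$ a Lagrangian sphere in a fiber over $I$. Let $X'$ be the result of surgery on $X$ along $L$. Then $X'$ has an achiral symplectic Lefschetz fibration over $\Sigma$ with the following properties:
\begin{itemize}
\item its critical values are those of $f$ and the endpoints of $I$;
\item over $\Sigma^\circ\setminus I$ its local system is that of $f$;
\item the monodromy around either endpoint of $I$ is $r_{[L]}$.
\end{itemize}
If $L$ is null-homotopic in $X$, then $X'\cong X\#(S^3\times S^3)$.
\end{prop}

\begin{proof}
Let $(P,\omega_P)$ be the fiber containing $L$. Radial parallel transport trivializes $f$ symplectically over a small disk, where $\omega-\omega_P=d\beta$ is exact and vanishes on the fibers. Subtract $d(\chi\beta)$, with $\chi$ a cutoff pulled back from the disk. This does not change $\omega$ on any fiber, and it makes $\omega$ equal to $\omega_P$ near $P$.

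There is a symplectic Lefschetz fibration $E\to D^2$ with fiber $P$ and a single critical point, whose vanishing cycle is $L$ \cite[Section 1.2]{Seidel03}. That construction takes place near $L$, so it does not need $P$ to be exact. Pulling back by a radial retraction of a collar, we may assume that the form is pulled back from $\partial E$ near the boundary. The double of $E$ is then an achiral symplectic Lefschetz fibration over $S^2$, with one critical point of each chirality.

Make its form equal to $\omega_P$ near a fiber over the equator, as above, and take the fiber sum with $X$. The arc joining the two new critical values across the equator can be moved to $I$ by an isotopy of $\Sigma^\circ$. This gives the fibration.

The manifold $E$ is $P\times D^2$ with a three-handle attached along $L$. So its double is the surgery of $P\times S^2$ along $L$, and the fiber sum is $X'$. A null-homotopic two-sphere in a six-manifold is unknotted, and its framing is unique because $\pi_2(SO(4))=0$. This proves the last statement.
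\end{proof}

\section{Constructing generalized complex structures}\label{sec:construction}

In this section we prove the remaining half of Theorem \ref{thm:criterion}.

\begin{thm}\label{thm:construction}
Let $(f\colon X\to\Sigma,\omega)$ be an achiral symplectic Lefschetz fibration over a Riemann surface, and let $\eta$ be a nondegenerate harmonic section of $\mc H$. Then there are a closed three-form $H$ and a generalized complex structure on $(X,H)$ adapted to $f$. It is generalized Calabi--Yau if $\Sigma$ is a torus. If $\eta$ is the imaginary part of a holomorphic section of $\mc H\otimes\C$, one can take $H=0$.
\end{thm}

We need two lemmas on families of forms along the fibers. As in the Gompf--Thurston argument, both are proved over disks in $\Sigma$ and patched with a partition of unity on $\Sigma$.

\begin{lem}\label{lem:primitive}
Let $\gamma$ be a smooth family of two-forms on the fibers, possibly with values in a line bundle pulled back from $\Sigma$. Assume that $\gamma$ vanishes near $\Crit$ and is exact on every regular fiber. Then $\gamma$ has a smooth fiberwise primitive which vanishes near $\Crit$.
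\end{lem}

\begin{proof}
Over a disk of regular values, apply a fixed continuous linear right inverse of $d$ on exact forms of the fiber. Near a critical value, choose $\mathbb B$ inside the region where $\gamma$ vanishes. Then $\gamma_z$ has compact support in the interior of $P^\circ$. By \eqref{eq:perp} its compactly supported class is zero for $z\neq0$, and by continuity also for $z=0$. Use a right inverse of $d$ with compact supports, and patch.
\end{proof}

\begin{lem}\label{lem:representative}
Let $\theta$ be a smooth nondegenerate section of $\mc H\otimes\C$ which is holomorphic near the critical values. Then $\theta$ is represented by a fiberwise closed complex two-form $\Theta$ on $X\setminus\Crit$ with the following property. Near each critical point $\Theta$ has type $(2,0)$, and $df\wedge\Theta$ extends to a holomorphic volume form.
\end{lem}

\begin{proof}
Only the critical values need attention. There $Q(\theta,\lambda)$ is an odd holomorphic function of $s$ with a simple zero, so it equals $2\pi s\,a(s^2)$ with $a(0)\neq0$. Put
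\[
\psi=a(f)\,dz_1\wedge dz_2\wedge dz_3,\qquad Y=\frac{\sum\bar z_j\partial_{z_j}}{2\sum|z_j|^2},\qquad\Theta_1=\iota_Y\psi .
\]
Since $df(Y)=1$, we have $df\wedge\Theta_1=\psi$. The form $\Theta_1$ is holomorphic on the fibers, hence closed on them.

Between two small balls the fibers are $\R P^3\times[0,1]$, so there $\Theta_1$ has a smooth fiberwise primitive. Cutting off this primitive makes $\Theta_1$ supported in $\mathbb B$. Its class is then a multiple of $\lambda$, and by \eqref{eq:period} it has the same pairing with $\lambda$ as $\theta$.

The difference $\theta-[\Theta_1]$ is the component of $\theta$ in $\lambda^\perp$. It is even in $s$, hence a holomorphic function of $z$. By \eqref{eq:perp} it is represented by a combination of fixed closed forms supported in the interior of $P^\circ$, with coefficients holomorphic in $z$. Add this combination to $\Theta_1$, and patch.
\end{proof}

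\begin{proof}[Proof of Theorem \ref{thm:construction}]
Near each critical value, $\eta$ is the imaginary part of a holomorphic function of $s$, which can be made equivariant by averaging. Cutting off the real parts gives a section $\theta$ as in Lemma \ref{lem:representative} with $\Im\theta=\eta$. Let $\Theta$ represent it. We look for a closed real three-form $H_0$ on $X$, vanishing near $\Crit$, such that
\begin{equation}\label{eq:integrable}
dz\wedge(d\Theta+H_0)=0 .
\end{equation}

Let $\gamma$ be the fiberwise form in \eqref{eq:GM}. It vanishes near $\Crit$, because there $df\wedge\Theta$ is closed. Using a metric, extend it so that the local expressions $d\bar z\wedge\gamma$ define a three-form $\Gamma$ on $X$. The real form $H_1=-\Gamma-\overline\Gamma$ satisfies \eqref{eq:integrable}, since $\overline\Gamma$ is divisible by $dz$.

Applying \eqref{eq:GM} to $\gamma$ gives $d\Gamma=dz\wedge d\bar z\wedge\gamma''$, where $\gamma''$ represents $\partial_z\partial_{\bar z}\theta$. Hence
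\[
dH_1=-dz\wedge d\bar z\wedge(\gamma''-\overline{\gamma''}),\qquad[\gamma''-\overline{\gamma''}]=2i\,\partial_z\partial_{\bar z}\eta=0 .
\]
So $dH_1$ is the product of an area form $\nu$ of $\Sigma$ with a real form to which Lemma \ref{lem:primitive} applies. If $\beta$ is its primitive, then $H_0=H_1-\nu\wedge\beta$ is closed and still satisfies \eqref{eq:integrable}.

If $\eta$ is the imaginary part of a global holomorphic section, take $\theta$ to be that section. Then $\gamma$ itself is exact on the regular fibers, with a primitive $\beta$ given by Lemma \ref{lem:primitive}. Replacing $\Theta$ by $\Theta+d\bar z\wedge\beta$ does not change it on the fibers or near $\Crit$, and it gives \eqref{eq:integrable} with $H_0=0$.

For $\varepsilon>0$ put $H=\varepsilon H_0$ and
\[
\rho=dz\wedge e^{\varepsilon\Theta+i\omega}.
\]
By \eqref{eq:integrable}, $d_H\rho=0$. On a neighbourhood of $\Crit$ that does not depend on $\varepsilon$, we have $\rho=(df+\varepsilon\psi)\wedge e^{i\omega}$. There $\rho$ extends smoothly and is generalized Calabi--Yau by Lemma \ref{lem:model}.

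On the complement of this neighbourhood, \eqref{eq:nondeg} asks that $\omega+\varepsilon\Im\Theta$ be nondegenerate on the fibers. By compactness this holds for small $\varepsilon$.

A change of coordinate multiplies $\rho$ by a nowhere vanishing holomorphic function of $z$, so these forms span a line bundle on $X$. On a torus we may take $dz$ to be a global holomorphic one-form.
\end{proof}

\section{Constructing harmonic sections}\label{sec:harmonic}

In this section we write down a local system on the sphere with an explicit holomorphic section. We then show that copies of it can be glued into any Riemann surface, where they take the place of logarithmic poles.

\subsection{Hyperbolic pairs}
Let $W$ be a real vector space with a symmetric form $Q$. A \emph{hyperbolic pair} consists of two vectors $\lambda,\lambda'$ of square $-2$ with $|Q(\lambda,\lambda')|\geq3$. A set of vectors is \emph{connected} if it is not the union of two nonempty mutually orthogonal subsets.

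\begin{lem}\label{lem:pairs}
Let $R$ be a connected set of classes of square $-2$ in an integral lattice, invariant under the reflections in its elements. If the real span $V$ of $R$ contains a vector of positive square, then every element of $R$ belongs to a hyperbolic pair in $R$.
\end{lem}

\begin{proof}
Let $\overline V$ be the quotient of $V$ by its radical. An invariant subspace of $\overline V$ either contains a given element of $R$ or is orthogonal to it. As $R$ is connected, the reflection group therefore acts irreducibly on $\overline V$.

Suppose that $|Q(\lambda,\lambda')|\leq2$ for some $\lambda\in R$ and all $\lambda'\in R$. The orbit of $\lambda$ then has bounded integral pairings with a basis of $\overline V$, so it is finite in $\overline V$. It also spans $\overline V$. Hence the group acts through a finite group and preserves an inner product. By irreducibility $Q$ is a multiple of this inner product, so it is negative definite on $\overline V$. This is a contradiction.
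\end{proof}

\subsection{The standard model}\label{sec:standard}
Let $\lambda,\lambda'\in W$ be a hyperbolic pair, with reflections $r$ and $r'$. Their span $\Pi$ is nondegenerate, so $W=\Pi\oplus\Pi^\perp$. On $\Pi$ the map $A=r'r$ has determinant one and trace $Q(\lambda,\lambda')^2-2\geq7$. Its eigenvalues are therefore $e^{\pm\ell}$ with $\ell>0$. Choose $v\neq0$ with $Av=e^\ell v$. Then $v'=rv$ satisfies $Av'=e^{-\ell}v'$.

For $\Im\tau>0$, let $S_\tau$ be the quotient of $\C$ by the group generated by $u\mapsto-u$, $u\mapsto u+1$ and $u\mapsto u+\tau$. It is a Riemann sphere with four branch points. Letting the three generators act on $W$ by $r$, $A$ and the identity defines a local system on the complement of these points.

Write $u=x+\tau y$ with $x,y$ real. The lines $x=0$ and $x=\frac12$ project to disjoint arcs $I$ and $I'$ in $S_\tau$. The strip $0<x<\frac12$ trivializes the local system over $S_\tau\setminus(I\cup I')$. The monodromy is $r$ around the endpoints of $I$, and $Ar=r'$ around those of $I'$. This is the local system produced by two applications of Proposition \ref{prop:surgery}.

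The $\Pi^\perp$-component of a section is an even, doubly periodic function on $\C$. The $\Pi$-component has the form
\begin{equation}\label{eq:F}
F(u)\,v+F(-u)\,v',\qquad F(u+1)=e^\ell F(u),\qquad F(u+\tau)=F(u).
\end{equation}
Near a branch point $u_*$ we may take $s=u-u_*$. So the section is nondegenerate if $dF\neq0$ at all half-periods. The following is now immediate.

\begin{lem}\label{lem:standard}
For $\tau_0=2\pi i/\ell$, the function $F(u)=e^{\ell u}$ defines a nondegenerate holomorphic section on $S_{\tau_0}$.
\end{lem}

We also need the Laplacian for $\tau$ near $\tau_0$. A function $F$ as in \eqref{eq:F} expands in the functions
\[
e_{mn}=e^{\kappa_mx+2\pi iny},\qquad\kappa_m=\ell+2\pi im,\qquad m,n\in\Z .
\]
The Euclidean Laplacian equals $(\tau\partial_x-\partial_y)(\bar\tau\partial_x-\partial_y)/(\Im\tau)^2$. It multiplies $e_{mn}$ by
\begin{equation}\label{eq:symbol}
\sigma_{mn}(\tau)=\frac{(\tau\kappa_m-2\pi in)(\bar\tau\kappa_m-2\pi in)}{(\Im\tau)^2}.
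\end{equation}
At $\tau_0$ this vanishes only for $(m,n)=(0,\pm1)$. Fix a small closed disk $T$ around $\tau_0$. For $\tau\in T$ and all other $(m,n)$, the number $|\sigma_{mn}(\tau)|$ is bounded below by a positive multiple of $1+m^2+n^2$.

\subsection{Sections with logarithmic poles}
Let $f$ be an achiral symplectic Lefschetz fibration over a Riemann surface $\Sigma$, and let $\mc V\subset\mc H$ be the local system spanned by the vanishing cycles. For the rest of this section we assume that every vanishing class belongs to a hyperbolic pair of vanishing classes.

Regard $\Sigma$ as an orbifold with points of order two at the critical values, so that $\mc V$ is a flat bundle on it. The operator $\Delta=d{*}d$, from sections of $\mc V$ to $\mc V$-valued two-forms, is elliptic. On each Sobolev space its range is therefore the annihilator of the finite-dimensional space $\mc K$ of harmonic sections of $\mc V^*$. On that range it has a bounded right inverse.

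A section has a \emph{pole of charge} $a\in\mc V_p$ at $p\in\Sigma^\circ$ if it differs from $a\log|z|$ by a harmonic function near $p$. Charges $a_i$ at points $p_i$ are realized by an otherwise harmonic section exactly when
\begin{equation}\label{eq:charges}
\sum_i\langle\kappa(p_i),a_i\rangle=0\qquad\text{for all }\kappa\in\mc K .
\end{equation}

\begin{lem}\label{lem:poles}
For every large $q$ there are distinct points $p_1,\dots,p_q\in\Sigma^\circ$, planes $\Pi_i\subset\mc V_{p_i}$ spanned by hyperbolic pairs of vanishing classes, and a section $\eta^0$ of $\mc V$, such that:
\begin{itemize}
\item[i)] the map $\bigoplus\Pi_i\to\mc K^*$ given by the left side of \eqref{eq:charges} is surjective;
\item[ii)] $\eta^0$ has a pole of nonzero charge $a_i^0\in\Pi_i$ at $p_i$, is harmonic elsewhere, and is nondegenerate.
\end{itemize}
\end{lem}

\begin{proof}
Vanishing classes span $\mc V$, so the functionals $\kappa\mapsto\langle\kappa(p),\lambda\rangle$ span $\mc K^*$. Spanning is an open condition on the points. Hence we can choose two disjoint finite sets of points, with planes, each of which satisfies i).

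Let $\xi$ be a smooth section which equals $\Im(s)\lambda$ near each critical value. Then $\Delta\xi$ is supported in $\Sigma^\circ$. It is a finite sum of terms, each a two-form supported in a disk times a parallel vanishing class. Approximate these two-forms by Riemann sums of point masses, all at distinct new points. The approximations converge to $\Delta\xi$ in the Sobolev space $H^{-2}$.

Since $\Delta\xi$ annihilates $\mc K$, small charges at the first of our two sets restore \eqref{eq:charges}. We obtain sections with poles which converge to $\xi$ in $L^2$. They are harmonic on a fixed neighbourhood of the critical values, so they converge smoothly there. Hence they are eventually nondegenerate.

Add any number of further points with planes. Property i) survives the removal of any single point. So the space of charges satisfying \eqref{eq:charges} is contained in none of the subspaces $\{a_i=0\}$. A small perturbation within it makes all charges nonzero and preserves nondegeneracy.
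\end{proof}

\subsection{Gluing}
Fix data as in Lemma \ref{lem:poles}. Choose coordinates $z_i$ centered at $p_i$ whose closed unit disks are disjoint and lie in $\Sigma^\circ$.

For each $i$ consider the standard model for $W=\mc V_{p_i}$ and the pair spanning $\Pi_i$, with parameter $\tau_i$ in its disk $T_i$. Let $u_i$ be the point with $(x,y)=(\frac14,\frac18)$. Let $w_i$ be a fixed large multiple of $u-u_i$, so that its closed unit disk embeds in $S_{\tau_i}\setminus(I\cup I')$.

For small $\delta>0$, remove the disks $|z_i|\leq\delta$ and $|w_i|\leq\delta$, and glue the remaining annuli by $z_iw_i=\delta$. This gives a Riemann surface $\Sigma'$ diffeomorphic to $\Sigma$. It carries a local system $\mc V'$ with $4q$ additional branch points.

\begin{prop}\label{prop:gluing}
For all small $\delta$ there are $\tau_i\in T_i$ such that $\mc V'$ has a nondegenerate harmonic section.
\end{prop}

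\begin{proof}
On the $i$th annulus we look for a section of the form
\begin{equation}\label{eq:neck}
a_i\log|z_i|+h_i(z_i)+g_i(w_i),
\end{equation}
where $a_i\in\Pi_i$, the functions $h_i$ and $g_i$ are harmonic on the unit disk, and $g_i(0)=0$.

Let $\mc B$ be the set of tuples $g=(g_i)$ of such functions with $|g_i|\leq\delta^{-1/2}$. It is convex, and compact for locally uniform convergence. We define a continuous map from $\mc B\times\prod T_i$ to itself whose fixed points give solutions. Let $\chi$ be a radial cutoff, equal to $1$ up to radius $\frac12$ and to $0$ beyond radius $\frac34$. Estimates for smooth forms and sections below hold in every $C^k$-norm, uniformly in $(g,\tau)$, as $\delta\to0$.

\smallskip
\emph{Step 1: the surface $\Sigma$.} For $a_i\in\Pi_i$ put
\[
\phi_i=a_i\log|z_i|+g_i(\delta/z_i).
\]
Let $G_i$ be the smooth form on $\Sigma$ which equals $\Delta(\chi\phi_i)$ on $\frac12\leq|z_i|\leq1$ and is zero elsewhere. Since $g_i(0)=0$, the contribution of $g_i$ to $G_i$ is $O(\delta^{1/2})$. The contribution of $a_i$ pairs with $\kappa\in\mc K$ to $-2\pi\langle\kappa(p_i),a_i\rangle$.

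By Lemma \ref{lem:poles} i) we can choose $a_i=a_i^0+O(\delta^{1/2})$, continuously in $g$, so that $\sum G_i$ annihilates $\mc K$. The smooth section $\xi^0=\eta^0-\sum\chi\,a_i^0\log|z_i|$ solves $\Delta\xi=-\sum G_i$ when $g=0$ and $a=a^0$. The right inverse of $\Delta$ therefore gives a solution
\[
\xi=\xi^0+O(\delta^{1/2})
\]
in general. The section $\eta=\xi+\sum\chi\phi_i$ is harmonic outside the disks $|z_i|\leq\delta$. The function $h_i=\eta-\phi_i$ equals $\xi$ for $|z_i|<\frac12$, so it extends harmonically to the unit disk, and it is $O(1)$. On the annulus, $\eta$ is given by \eqref{eq:neck}.

\smallskip
\emph{Step 2: the spheres.} Fix $i$ and drop it from the notation. Put
\[
\phi'=-a\log|w|+h(\delta/w)-h(0),\qquad b=h(0)+a\log\delta ,
\]
so that \eqref{eq:neck} equals $\phi'+b+g(w)$. Let $G'$ be the form on $S_\tau$ which equals $\Delta(\chi\phi')$ on $\frac12\leq|w|\leq1$ and is zero elsewhere. It is $O(1)$. We want a smooth section $\xi'$ with
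\begin{equation}\label{eq:inner}
\Delta\xi'=-G',\qquad\xi'|_{w=0}=b .
\end{equation}

The $\Pi^\perp$-component of $G'$ has integral zero, because $a\in\Pi$ and $h(\delta/w)$ has no flux. So that component of \eqref{eq:inner} has a unique solution, which is $O(1)$.

Under \eqref{eq:F}, the $\Pi$-component of the first equation says that the Euclidean Laplacian of a real function $F$ equals a given real function $\sum\gamma_{mn}e_{mn}$, which is $O(1)$. Set
\[
F=\Re(c\,e_{01})+\sum_{(m,n)\neq(0,\pm1)}\frac{\gamma_{mn}}{\sigma_{mn}(\tau)}\,e_{mn},\qquad c\in\C .
\]
The sum is real and $O(1)$. The first term contributes
\[
\Re\big(c\,e^{\ell/4+i\pi/4}\big)\,v+\Re\big(c\,e^{-\ell/4-i\pi/4}\big)\,v'
\]
to the value of the section at $w=0$, and this is a real isomorphism $\C\to\Pi$. So the second equation in \eqref{eq:inner} determines $c$, and
\[
c=c^0\log\delta+O(1).
\]
Here $c^0$ corresponds to $a^0$ under the isomorphism, and so $c^0\neq0$. This defines $\xi'$, which is $O(|\log\delta|)$.

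The only equation not yet satisfied is $\sigma_{01}(\tau)\,c=2\gamma_{01}$. By \eqref{eq:symbol} it is equivalent to $\tau=\tau'$, where
\[
\tau'=\tau_0+\frac{2\gamma_{01}(\Im\tau)^2}{\ell\,(\bar\tau\ell-2\pi i)\,c}.
\]
The factor $\bar\tau\ell-2\pi i$ is close to $-4\pi i$, so $\tau'=\tau_0+O(1/|\log\delta|)$.

Put $\eta'=\xi'+\chi\phi'$. Let $g'$ be the harmonic function on the unit disk with the same boundary values as $\eta'-\phi'$, minus its value at the center. Then $g'=O(|\log\delta|)$.

\smallskip
\emph{Step 3: the fixed point.} For small $\delta$ the assignment $(g,\tau)\mapsto(g',\tau')$ maps $\mc B\times\prod T_i$ to itself. It is continuous, since it depends on $g_i$ only through its restriction to $|w_i|\leq2\delta$. By the Schauder--Tychonoff theorem it has a fixed point.

At a fixed point \eqref{eq:inner} holds. So $\eta'$ is harmonic outside $|w|\leq\delta$, and $\eta'-\phi'$ extends harmonically to the unit disk with value $b$ at the center. Hence $\eta'-\phi'=b+g'=b+g$. Thus $\eta$ and $\eta'$ both equal \eqref{eq:neck} on the annulus, and they define a harmonic section on $\Sigma'$.

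Near the old critical values this section is $\eta^0+O(\delta^{1/2})$, so it is nondegenerate there. Near the new ones it is given by $F$. The function $F/|c|$ is $O(1/|\log\delta|)$-close to $\Re(c\,e^{\ell u})/|c|$, whose derivative is bounded away from zero on compact sets. So the section is nondegenerate there as well.
\end{proof}

\section{Examples and applications}\label{sec:applications}

In this section we deduce the two existence theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:stable}]
For i), Lemma \ref{lem:pairs} shows that every vanishing class belongs to a hyperbolic pair of vanishing classes. Choose a complex structure on $\Sigma$, and apply Lemma \ref{lem:poles} and Proposition \ref{prop:gluing} with $q$ large. Identify $\Sigma'$ with $\Sigma$ by a diffeomorphism which is the identity outside the unit disks around the $p_i$.

The $i$th disk now contains two arcs $I$ and $I'$. Apply Proposition \ref{prop:surgery} along them, using vanishing cycles that represent the $i$th hyperbolic pair. These spheres are null-homotopic, and by general position they remain so after the other surgeries. We obtain an achiral symplectic Lefschetz fibration
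\[
X\#2q(S^3\times S^3)\to\Sigma'
\]
with $N+4q$ critical points, whose local system contains $\mc V'$. Proposition \ref{prop:gluing} provides a nondegenerate harmonic section, and Theorem \ref{thm:construction} gives the structure. This settles all large even $k$.

For odd $k$, first apply Proposition \ref{prop:surgery} once, along a vanishing cycle. This adds one copy of $S^3\times S^3$ and two critical points, and it does not change the set of vanishing classes.

The same observation shows that stabilization does not change $V$. So ii) follows from Proposition \ref{prop:necessity}.
\end{proof}

\begin{exa}
Take a Lefschetz pencil of surfaces of degree $e\geq2$ in $\C P^3$, blow up its base curve, and pull back along a generic double cover of $\C P^1$ by a torus. The vanishing cycles span the primitive cohomology of the fiber, on which the monodromy acts irreducibly \cite{Lamotke81}. For $e\leq3$ this span is negative definite, so there is no adapted structure, even after stabilization. For $e\geq4$ it contains positive classes, so all large stabilizations are generalized Calabi--Yau.
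\end{exa}

For Theorem \ref{thm:groups} the explicit section of Lemma \ref{lem:standard} is enough.

\begin{prop}\label{prop:explicit}
Let $P$ be a closed connected symplectic four-manifold containing Lagrangian spheres $L$ and $L'$ with $|L\cdot L'|\geq3$, and let $d\geq2$. Let $X$ be obtained from $P\times T^2$ by surgery along $d$ copies of $L$ and $d$ copies of $L'$, in distinct fibers. Then $X$ has an untwisted generalized Calabi--Yau structure with exactly $4d$ points of type three.
\end{prop}

\begin{proof}
Form the standard model for $W=H^2(P;\R)$ and the pair $[L],[L']$. Choose a Riemann surface $\Sigma$ of genus one and a holomorphic map $h\colon\Sigma\to S_{\tau_0}$ of degree $d$. After composing with a M\"obius transformation, $h$ has no branch values on $I\cup I'$. Then $h^{-1}(I)$ and $h^{-1}(I')$ each consist of $d$ disjoint arcs.

Apply Proposition \ref{prop:surgery} to $P\times\Sigma\to\Sigma$ along these arcs, using $L$ and $L'$ respectively. The resulting local system is the pullback of the standard one. By Lemma \ref{lem:standard} it has a nondegenerate holomorphic section, whose imaginary part is then also nondegenerate. Theorem \ref{thm:construction} applies with $H=0$.
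\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
By Gompf's theorem \cite{Gompf95} there is a closed symplectic four-manifold $M$ with $\pi_1(M)=G$. After perturbing and scaling, $Z=M\times S^2$ has an integral symplectic class $a$. For large $j$, Donaldson's theorems \cite{Donaldson96,Donaldson99} give a symplectic Lefschetz pencil on $Z$ whose fiber $P$ is dual to $ja$ and has $\pi_1(P)=G$. Its vanishing cycles are Lagrangian spheres in $P$. They span the kernel of $H_2(P;\R)\to H_2(Z;\R)$, by the topological argument in \cite{Lamotke81}.

By adjunction,
\[
2-2b_1(P)+2b^+(P)=\tfrac13\big(c_1^2(P)+c_2(P)\big)=\tfrac23j^3a^3+O(j^2).
\]
So $b^+(P)>b_2(Z)$ for large $j$, and the span of the vanishing classes contains a positive class. These classes split into mutually orthogonal connected sets, one of which must span a positive class. Lemma \ref{lem:pairs} then gives Lagrangian spheres $L,L'\subset P$ with $|L\cdot L'|\geq3$.

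Now apply Proposition \ref{prop:explicit}. Surgery along two-spheres does not change the fundamental group of a six-manifold, so $\pi_1(X)=G\times\Z^2$.

Products with symplectic tori give examples in all higher even dimensions. Proposition \ref{prop:structure} excludes lower dimensions.
\end{proof}

\begin{rem}
If $b_1(G)$ is odd, these six-manifolds are not homotopy equivalent to K\"ahler manifolds. For large $j$ the structures also do not come from holomorphic Poisson structures. Indeed, their generic leaf $P$ then has $b^+(P)>3$, so it cannot be a holomorphic symplectic surface. Finally, taking the product with an elliptic curve gives examples of even parity in dimension eight, where the type jumps from two to four along tori.
\end{rem}

\end{document}
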